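\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{braket}
\usepackage{booktabs}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newtheorem{result}{Result}

\begin{document}

\title{Generation of entanglement through a remote joint continuous variable measurement at arbitrary loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A joint measurement can entangle two remote qubits even though no signal passes from one to the other. With independent readout pulses and linear detection, this requires the two detection efficiencies to sum to more than one. Below that threshold the back-action can generate discord but not entanglement. We show that the threshold disappears when the readout pulses are replaced by the two halves of a weak two-mode squeezed vacuum, with the same dispersive cavities and phase-preserving amplifier. We solve the back-action exactly for arbitrary loss and unmatched cavities. At any nonzero transmission, one feedback pulse leaves the qubits entangled without post-selection. Selecting runs of large output power heralds a Bell state or a controlled-$Z$ gate with arbitrarily small error, at a probability that falls exponentially with the inverse error. We further prove that, below the old threshold, a squeezed thermal probe can entangle the qubits if and only if it is itself entangled. Squeezing the noise of a linearized readout, by contrast, only lowers the threshold, to a value that we determine exactly.
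\end{abstract}

\maketitle

\section{Introduction}

The back-action of a measurement depends on what the meter fails to learn as much as on what it learns. A meter that reads a joint property of two qubits while ignoring their individual states can leave them entangled~\cite{Ruskov,Riste,Roch}. This is of particular use for remote qubits in the concurrent geometry, where each qubit is visited by its own pulse and the pulses meet only at the detector. The qubits then remain isolated from each other throughout~\cite{Silveri}.

Zalys-Geller \textit{et al.}~\cite{ZG} realized such a measurement with two transmons, coherent readout pulses and a Josephson Parametric Converter (JPC)~\cite{Bergeal}. With efficiencies $\eta_\A=0.53$ and $\eta_\B=0.42$ they observed quantum discord but no entanglement, and they estimated that a Bell test would be possible at efficiencies of $97\%$. The obstacle is a threshold shared with Gaussian entanglement swapping~\cite{Silveri,Hoelscher,Assaf}. When $\eta_\A+\eta_\B\le1$, the detector is equivalent to two local detectors whose outcomes are added classically, and no choice of independent pulses can help.

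Known ways around this obstacle change the detector, the geometry or the coupling. Photon counting tolerates any loss but needs a non-Gaussian detector~\cite{Narla}. Sequential schemes send one probe through both cavities and so give up isolation~\cite{Kerckhoff,vanLoock,Praxmeyer,Roch}. Among them, the cat-state parity measurement of Sarlette and Mirrahimi reaches arbitrarily high fidelity when the transmission exceeds $1/2$~\cite{Sarlette}. Finally, a two-mode squeezed vacuum (TMSV) is known to stay entangled under loss, and its entanglement can be absorbed by resonant qubits~\cite{Son,Kraus,Paternostro,Agusti} or used as a reservoir for driven dispersive qubits~\cite{Didier18}. These methods prepare a state and do not measure the qubits.

Two-mode squeezing has also been proposed for qubit readout~\cite{Barzanjeh,Didier15}. Closest to our work, Liu \textit{et al.}~\cite{Liu} placed one qubit in an interferometer made of two JPCs and observed that the output noise power alone measures it. They suggested that a qubit in each arm might permit remote entanglement at lower efficiency~\cite{Liu,Cao}. To our knowledge, the loss tolerance of that arrangement has not been determined.

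Here we show that it has no loss threshold at all. A weak TMSV contains photon pairs with an amplitude of first order in the squeezing parameter $\lambda$. A linear detector senses this amplitude through its interference with the vacuum, and its phase depends on the parity $Z_\A Z_\B$. Single-qubit information escapes only when a photon is actually lost, which happens at order $\lambda^2$. Loss changes the coefficients of these two effects but not their orders. We first give the exact back-action, then derive protocols from it, and finally establish when entanglement is impossible. The work is theoretical, and the proofs are collected in the appendices.

\section{Two Qubit Interferometer Setup}\label{sec:setup}

The qubits, Alice and Bob ($j=\A,\B$), sit in separate cavities with linewidths $\kappa_j$ and dispersive shifts $\chi_j$. We write $z_j=1$ for $\ket g$ and $z_j=-1$ for $\ket e$, and set $z=(z_\A,z_\B)$. The eigenstates of $X$ are $\ket\pm$, and $\ket\Phi=(\ket{gg}+\ket{ee})/\sqrt2$.

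A first JPC, the source, emits a TMSV in one temporal mode per arm, with $\lambda=\tanh r$ and $N=\sinh^2r$ photons per mode~\cite{Flurin}. The two halves pass through \textit{upstream} lines of transmission $\mu_j$ and reflect off the cavities. They then pass through \textit{downstream} lines of efficiency $\eta_j$ to a second JPC, the detector. All lines are one-way, so nothing travels between the qubits.

We call the state $\sigma$ of the two modes $a,b$ arriving at the cavities the probe. It is Gaussian, and its only nonzero normally ordered first or second moments are $n_\A=\langle a^\dagger a\rangle$, $n_\B=\langle b^\dagger b\rangle$, $m=\langle ab\rangle$ and $m^*$. Any such state is called a squeezed thermal probe. It is entangled exactly when
\begin{equation}
\Delta\equiv|m|^2-n_\A n_\B>0
\end{equation}
\cite{Simon}. For the lossy TMSV,
\begin{equation}\label{tmsv}
n_j=\mu_jN,\qquad |m|^2=\mu_\A\mu_\B N(N+1),
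\end{equation}
so that $\Delta=\mu_\A\mu_\B N$. The phase of $m$ is set by the pump.

The detector output is integrated with a weight function, which selects one mode $c_j$ in each arm. As in Refs.~\cite{Silveri,ZG}, the recorded complex number $\zeta$ is the value of the normal operator $c_\A+c_\B^\dagger$. Vacuum input gives $\langle|\zeta|^2\rangle=1$. Finite gain and added amplifier noise are absorbed in the $\eta_j$.

Each arm is a passive linear network that depends on the qubit state, with vacuum at all its other inputs. It maps a probe photon to a unit vector $u_j(z_j)$ in the space of all output modes, including the loss ports. Let $t_j(z_j)$ be the component of this vector along $c_j$, and define
\begin{align}
\gamma_j(z_j,z_j')&=1-\braket{u_j(z'_j)|u_j(z_j)},\\
d_j&=\tfrac12\,[t_j(1)-t_j(-1)].
\end{align}
This description covers finite pulse bandwidth, internal cavity loss and unequal cavities. Our only general assumption is $d_\A d_\B\neq0$, meaning that each qubit has some effect on the detected mode.

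For a narrowband pulse centered between the two resonances of a lossless cavity, $t_j=\sqrt{\eta_j}\,e^{iz_j\theta_j/2}$ with $\tan(\theta_j/4)=\chi_j/\kappa_j$. The cavities of Ref.~\cite{ZG} then have $|d_j|/\sqrt{\eta_j}=0.96$ and $0.77$. We call the narrowband case with $\chi_j=\kappa_j$ that of \textit{$\pi$ cavities}. Up to fixed phases, each qubit then controls the photon-number parity operator $\hat P_j$ of its mode, so that $t_j=\sqrt{\eta_j}\,z_j$ and $\gamma_j=1-z_jz_j'$.

For reference, we recall why independent pulses fail. Suppose that each party heterodynes its field ahead of the downstream loss, with outcome $\alpha_j$. If $\eta_\A+\eta_\B\le1$, a third party can form
\begin{equation}\label{local}
\sqrt{\eta_\A}\,\alpha_\A+\sqrt{\eta_\B}\,\alpha_\B^*+\nu ,
\end{equation}
where $\nu$ is complex Gaussian noise of variance $1-\eta_\A-\eta_\B$. This is the same measurement as that of $\zeta$ (Appendix~\ref{app:kernel}). With a separable probe the whole experiment therefore reduces to local operations and classical communication. The efficiencies of Ref.~\cite{ZG} sum to $0.95$, so the discord seen there has such a local description.

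\section{Erasure of Single-Qubit Information Without Mode Matching}\label{sec:erasure}

Because the measurement does not change $z$, an outcome $\zeta$ multiplies each matrix element $\rho_{zz'}$ by a kernel $K_{zz'}(\zeta)$. Below, $t_j=t_j(z_j)$ and $t_j'=t_j(z_j')$.

\begin{result}\label{r:kernel}
For any squeezed thermal probe and any cavities,
\begin{equation}\label{kernel}
K_{zz'}(\zeta)=\frac{e^{-|\zeta|^2/v}}{\pi vD},
\end{equation}
where $D\ne0$, $\operatorname{Re}v>0$, and
\begin{align}
D&=1+\gamma_\A n_\A+\gamma_\B n_\B-\gamma_\A\gamma_\B\Delta,\label{D}\\
v&=1+D^{-1}\big[m\,t_\A t_\B+m^*t_\A'^*t_\B'^*\nonumber\\
&\qquad+t_\A t_\A'^*(n_\A-\gamma_\B\Delta)+t_\B t_\B'^*(n_\B-\gamma_\A\Delta)\big].\label{v}
\end{align}
\end{result}

Only the output power $|\zeta|^2$ matters. In contrast to coherent readout, there is no random phase kick to be tracked from the other quadrature. Keeping the runs with $|\zeta|^2>T$ gives the kernel
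\begin{equation}\label{threshold}
K^>_{zz'}=e^{-T/v}/D ,
\end{equation}
and the remaining runs give $K^<_{zz'}=1/D-K^>_{zz'}$.

For a weak TMSV, $m$ is of order $\lambda$, whereas $n_j$ and $\Delta$ are of order $\lambda^2$. Hence $D=1+O(\lambda^2)$ and
\begin{equation}\label{weak}
v=1+w_z+w_{z'}^*+O(\lambda^2),\qquad w_z=m\,t_\A t_\B .
\end{equation}
At first order the ket and bra indices separate, so the back-action is that of a single Kraus operator however large the loss. The coefficient of $z_\A z_\B$ in $w_z$ is $m\,d_\A d_\B$. It involves the two arms only through a product, so their responses need not be equal. The temporal mode matching of Refs.~\cite{Silveri,ZG} is unnecessary.

For $\pi$ cavities the erasure persists at any pump strength. Take $m>0$. The output power is exponentially distributed, with mean
\begin{equation}\label{vpm}
v_\pm=1+\eta_\A n_\A+\eta_\B n_\B\pm2\sqrt{\eta_\A\eta_\B}\,m
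\end{equation}
for qubit parity $z_\A z_\B=\pm1$. Define the contrast $\mathcal C=(v_+-v_-)/(v_++v_-)$. Let $\ell=\mu_\A(1-\mu_\B)+\mu_\B(1-\mu_\A)$ be the probability that exactly one photon of a pair survives the upstream lines.

\begin{result}\label{r:blind}
For $\pi$ cavities and the lossy TMSV, the kernel of $L$ pulses depends on $z$ and $z'$ only through their parities, except in an event of probability at most $LN\ell$. Start from $\ket{++}$, infer the parity from the total output power, and apply $X_\A$ if it is odd. The fidelity with $\ket\Phi$, averaged over all runs, obeys
\begin{equation}\label{blind}
F\ge1-LN\ell-\tfrac12(1-\mathcal C^2)^{L/2}.
\end{equation}
\end{result}

Downstream loss thus only slows the measurement. Without upstream loss, the parity measurement preserves every parity eigenstate exactly, at any $\eta_j>0$. The underlying invariance of the TMSV under opposite phase shifts was used for reservoir engineering in Ref.~\cite{Didier18}. For equal arms with $\mu\ge1/2$, the choice $N=1/\eta$ gives $\mathcal C\ge1/2$. Taking $L$ proportional to $\ln(1/x)$ then gives $1-F=O(x\ln(1/x))$ as $x=(1-\mu)/\eta\to0$.

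\section{Protocols for Entanglement at Arbitrary Loss}\label{sec:protocols}

We now allow any cavities and any $\mu_j,\eta_j>0$. The first protocol uses a single pulse and discards nothing. Both qubits start in $\ket+$, and the pump phase is set so that $m\,d_\A d_\B>0$. Alice applies $X_\A$ whenever $|\zeta|^2<1$.

\begin{result}\label{r:det}
The state averaged over all runs has fidelity
\begin{equation}\label{det}
F=\frac12+\frac2e\sqrt{\mu_\A\mu_\B}\,|d_\A d_\B|\,\lambda+O(\lambda^2)
\end{equation}
with $\ket\Phi$. It is therefore entangled for all sufficiently small $\lambda>0$.
\end{result}

Every entangled state of two qubits is distillable~\cite{Horodecki}, so this already gives a positive yield of Bell pairs to nodes equipped with memory qubits. High fidelity can also be reached without memory, by keeping only rare outcomes. Post-selection on large heterodyne outcomes has been used before to emulate noiseless amplification~\cite{Fiurasek}. Here it amplifies the first-order term of Eq.~\eqref{weak} to order one while the second-order terms stay small.

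Fix a complex number $J\ne0$. Set the pump phase so that $m\,d_\A d_\B$ has the phase of $J$, and put
\begin{equation}\label{T}
T=\frac{|J|}{2\,|m\,d_\A d_\B|}.
\end{equation}
Send two pulses and apply the echo $X_\A X_\B$ after each. Accept the run if both outcomes satisfy $|\zeta|^2>T$.

\begin{result}\label{r:gate}
As $\lambda\to0$, the heralded operation on an arbitrary input state is
\begin{equation}\label{gate}
\rho\mapsto P_0\,e^{JZ_\A Z_\B}\rho\,e^{J^*Z_\A Z_\B},
\end{equation}
up to a relative error $O(\lambda)$ in each element of the kernel, with
\begin{equation}\label{P0}
\ln P_0=-\frac{|J|}{\sqrt{\mu_\A\mu_\B}\,|d_\A d_\B|\,\lambda}+O(1).
\end{equation}
\end{result}

For large real $J$, the normalized operation approaches a projection onto even parity. For $J=i\pi/4$, it is a controlled-$Z$ gate up to local rotations, and it turns $\ket{++}$ into a maximally entangled state. A gate error $\delta$ is obtained with probability $e^{-O(1/\delta)}$. The heralded pairs have CHSH value $2\sqrt2-O(\lambda)$, and the herald does not depend on the later choice of measurement settings. An event-ready Bell violation is therefore possible at every nonzero efficiency.

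The asymptotic regime is not needed for a violation. For $\pi$ cavities, one pulse and no echo, Appendix~\ref{app:protocols} gives the fidelity and the CHSH value in closed form. Table~\ref{tab} evaluates them at the efficiencies of Ref.~\cite{ZG}. With half of the probe lost upstream and $3$~dB of squeezing at the source, the CHSH value is $2.07$ in about one run per $1200$. With $10\%$ upstream loss it is $2.32$ in about one run per ten.

\begin{table}
\centering
\begin{tabular}{cccccc}
\toprule
$\mu$ & $N$ & $T$ & fraction kept & $F$ & CHSH\\
\midrule
0.5 & 1/8 & 1 (feedback) & 1 & 0.53 & --\\
0.5 & 1/8 & 4 & $2.5\times10^{-2}$ & 0.67 & 1.83\\
0.5 & 1/8 & 8 & $8.3\times10^{-4}$ & 0.73 & 2.07\\
0.9 & 1/3 & 1 (feedback) & 1 & 0.63 & --\\
0.9 & 1/3 & 3 & 0.11 & 0.83 & 2.32\\
\bottomrule
\end{tabular}
\caption{\label{tab}Values of Eqs.~\eqref{closed} and \eqref{closeddet} for $\pi$ cavities with $\eta_\A=0.53$, $\eta_\B=0.42$ and $\mu_\A=\mu_\B=\mu$. Qubit decoherence and qubit readout errors are not included. At these efficiencies, independent probes cannot exceed $F=1/2$ or a CHSH value of $2$.}
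\end{table}

\section{Entanglement Threshold Analysis}\label{sec:threshold}

The scheme has two ingredients beyond a linearized coherent readout. The probe is entangled, and each qubit rotates its mode instead of displacing it. We now show that both are needed, starting with the probe. Here we allow attenuators and phase shifters to be inserted in the arms.

\begin{result}\label{r:iff}
Let $\eta_\A,\eta_\B>0$ and $\eta_\A+\eta_\B\le1$. Consider either (i) any cavities and any squeezed thermal probe, or (ii) $\pi$ cavities and any two-mode Gaussian probe. Entanglement of the qubits can be heralded with nonzero probability if and only if the probe is entangled.
\end{result}

This criterion does not depend on the size of the efficiencies. A noisy detector lowers the heralding probability, but it does not change which probes succeed. Conditions for the related problem of resonant entanglement transfer were given in Ref.~\cite{Paternostro}.

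We turn to the coupling. For bright pulses with $\chi\ll\kappa$, or for longitudinal readout~\cite{Bourassa}, a qubit displaces its mode according to
\begin{equation}\label{linear}
U_j=e^{-i\beta_jZ_jp_j},\qquad [x_j,p_j]=2i .
\end{equation}
It is natural to squeeze the noise of such a readout. To bound all such schemes at once, we let a central station send and receive any number of pulses over the lossy lines. It may store light, apply any Gaussian operation or measurement, and adapt to earlier outcomes. Alice and Bob may perform any local operations between pulses, but they interact with the light only through Eq.~\eqref{linear}.

\begin{result}\label{r:linear}
For the linear coupling \eqref{linear} and equal arms, the qubits can be entangled, with or without post-selection allowed, only if
\begin{equation}\label{golden}
(1-\mu)(1-\eta)<\eta .
\end{equation}
When this holds, a single sufficiently squeezed TMSV pulse and the JPC detector leave the qubits entangled for every outcome.
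\end{result}

At $\mu=0$ we recover $\eta>1/2$. If the upstream and downstream lines are equally lossy, the threshold is $\eta>(3-\sqrt5)/2\approx0.382$. Squeezing a linearized readout therefore helps, as anticipated in Ref.~\cite{Liu}, but any upstream loss leaves a finite threshold. Noise limits for linear gates between remote oscillators, with amplifiers at the nodes, were recently studied in Ref.~\cite{Notarnicola}.

\section{Outlook and Conclusions}

We have shown that a concurrent dispersive measurement with Gaussian light and linear detection can generate entanglement at any loss. At efficiencies where coherent pulses give only discord, a weak two-mode squeezed probe gives entanglement without post-selection, a heralded Bell violation and heralded two-qubit gates. The cavities need not be matched and the qubits remain isolated. Since Eq.~\eqref{gate} holds for arbitrary inputs, applying it along the edges of a network also heralds any graph state.

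These gains have a cost. The probe must reach the cavities still entangled, which requires cold input lines, and photons in unmonitored temporal modes would add dephasing. At heavy upstream loss the heralding probability is exponentially small in the inverse error, so photon counting remains much faster there. We have not shown that this cost is optimal among linear detection schemes. The most useful regime is likely that of Eq.~\eqref{blind}, in which a low-loss input line compensates for a poor detector.

\appendix

\section{Derivation of the Back-Action Kernel}\label{app:kernel}

Normal ordering gives
\begin{equation}\label{gen}
e^{\xi^*\hat\zeta+\xi\hat\zeta^\dagger}=e^{|\xi|^2}:\!e^{\xi^*c_\A+\xi c_\A^\dagger+\xi c_\B+\xi^*c_\B^\dagger}\!:\,,
\end{equation}
with $\hat\zeta=c_\A+c_\B^\dagger$. Averaging over the vacuum in the loss ports replaces each $c_j$ on the right by $\sqrt{\eta_j}$ times the mode ahead of the loss.

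A heterodyne measurement of a mode $c$ has generating operator $e^{|\xi|^2}:\!e^{\xi^*c+\xi c^\dagger}\!:$. The variable \eqref{local} therefore has the same normally ordered factor as Eq.~\eqref{gen}, and its prefactor is $\exp[(\eta_\A+\eta_\B+\langle|\nu|^2\rangle)|\xi|^2]=e^{|\xi|^2}$. The two measurements have the same POVM. Since the light is discarded, they also have the same back-action on the qubits.

We now prove Result~\ref{r:kernel}. Let $U_z$ be the isometry from the probe modes to all output modes. Then
\begin{equation}
\int d^2\zeta\,e^{\xi^*\zeta+\xi\zeta^*}K_{zz'}
=\Tr\big[\sigma\,U_{z'}^\dagger e^{\xi^*\hat\zeta+\xi\hat\zeta^\dagger}U_z\big].
\end{equation}
Arm $j$ maps a coherent state of amplitude $\alpha$ to the multimode coherent state of amplitude $\alpha\,u_j(z_j)$. Taking matrix elements between coherent states shows that the right side equals $e^{|\xi|^2}\langle:\!e^{Y}\!:\rangle_\sigma$, where
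\begin{equation}
Y=-\mathbf a^\dagger\Gamma\mathbf a+\xi^*\,\mathbf l\,\mathbf a+\xi\,\mathbf a^\dagger\mathbf r .
\end{equation}
Here $\mathbf a=(a,b^\dagger)^{\mathsf T}$, $\Gamma=\operatorname{diag}(\gamma_\A,\gamma_\B)$, $\mathbf l=(t_\A,t_\B'^*)$ and $\mathbf r=(t_\A'^*,t_\B)^{\mathsf T}$. The normally ordered covariance is
\begin{equation}
M=\langle:\!\mathbf a\mathbf a^\dagger\!:\rangle=\begin{pmatrix}n_\A&m\\m^*&n_\B\end{pmatrix},\qquad\det M=-\Delta .
\end{equation}

For $M>0$ the expectation is an ordinary Gaussian integral over the $P$ function, and
\begin{equation}\label{wick}
\langle:\!e^Y\!:\rangle=\frac{\exp\big[|\xi|^2\,\mathbf l\,M(1+\Gamma M)^{-1}\mathbf r\big]}{\det(1+\Gamma M)} .
\end{equation}
By Wick's theorem, the Taylor coefficients of both sides in $\gamma_j,\xi,\xi^*$ are polynomials in the entries of $M$. They therefore agree for every probe, entangled or not. The photon-number distribution of a Gaussian state decays exponentially, so the left side is analytic in a neighborhood of the polydisc $|1-\gamma_j|\le1$. Equation~\eqref{wick} extends to this polydisc by analytic continuation. At $\xi=0$ the continuation reads $\det(1+\Gamma M)\langle:\!e^Y\!:\rangle=1$, so the determinant never vanishes there.

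For $2\times2$ matrices, $\det(1+\Gamma M)$ is the $D$ of Eq.~\eqref{D}, and
\begin{equation}
M(1+\Gamma M)^{-1}=\frac1D\begin{pmatrix}n_\A-\gamma_\B\Delta&m\\m^*&n_\B-\gamma_\A\Delta\end{pmatrix}.
\end{equation}
The generating function is thus $e^{v|\xi|^2}/D$, with $v$ given by Eq.~\eqref{v}. The diagonal kernels are Gaussian probability densities. By the Cauchy--Schwarz inequality, the off-diagonal kernels are then integrable functions. Their Fourier transforms $e^{-v|k|^2}/D$ must vanish at infinity, so $\operatorname{Re}v>0$. Fourier inversion gives Eq.~\eqref{kernel}, and integration over $|\zeta|^2>T$ gives Eq.~\eqref{threshold}.

\section{Calculation of Fidelities}\label{app:protocols}

Suppose that the qubits start in $\ket{++}$. Let $K^{\rm keep}$ be the kernel of the runs in which nothing is done, and $K^{\rm flip}$ that of the runs in which $X_\A$ is applied. Then
\begin{equation}\label{F}
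F=\frac18\sum_{z,z'\ \rm even}K^{\rm keep}_{zz'}+\frac18\sum_{z,z'\ \rm odd}K^{\rm flip}_{zz'} .
\end{equation}

\textit{Result~\ref{r:blind}.} The probe commutes with $\hat P_\A\hat P_\B$, so it is a mixture of states with even and odd total photon number. Setting $\xi=0$ and $\gamma_\A=\gamma_\B=2$ in Eq.~\eqref{wick} gives $\langle\hat P_\A\hat P_\B\rangle=1/D_2$, where
\begin{equation}
D_2=1+2n_\A+2n_\B-4\Delta=1+2N\ell .
\end{equation}
The odd component has weight $(1-1/D_2)/2\le N\ell$. All $L$ pulses are therefore even, except with probability at most $LN\ell$.

On the even subspace $\hat P_\B$ acts as $\hat P_\A$. The cavities then apply the identity for both even qubit states and $\hat P_\A$ for both odd ones, so the kernel depends only on the parities. By Eq.~\eqref{F}, $F$ is at least the probability that all pulses are even and the parity is inferred correctly.

The maximum likelihood decision compares the total power with a threshold. With equal priors, its error probability is at most half the Bhattacharyya coefficient of the two distributions. For each pulse this coefficient is $2\sqrt{v_+v_-}/(v_++v_-)=\sqrt{1-\mathcal C^2}$. A union bound gives Eq.~\eqref{blind}. For equal arms and $N=1/\eta$ we have $\mathcal C\ge2\mu/(1+2\mu)$ and $N\ell\le2(1-\mu)/\eta$, which gives the scaling quoted in the text.

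\textit{Result~\ref{r:det}.} At $T=1$, Eqs.~\eqref{threshold} and \eqref{weak} give
\begin{align}
K^>_{zz'}&=e^{-1}(1+w_z+w_{z'}^*)+O(\lambda^2),\\
K^<_{zz'}&=1-K^>_{zz'}+O(\lambda^2).
\end{align}
Inserting these in Eq.~\eqref{F} gives
\begin{equation}
F=\frac12+\frac1{2e}\operatorname{Re}\sum_zz_\A z_\B\,w_z+O(\lambda^2).
\end{equation}
The sum equals $4m\,d_\A d_\B$, and $|m|=\sqrt{\mu_\A\mu_\B}\,\lambda/(1-\lambda^2)$. This proves Eq.~\eqref{det}. Separable states have $F\le1/2$.

\textit{Result~\ref{r:gate}.} Since $T=O(1/\lambda)$, Eq.~\eqref{weak} gives $T/v=T-T(w_z+w^*_{z'})+O(\lambda)$. Therefore
\begin{equation}
K^>_{zz'}=e^{-T}e^{Tw_z+Tw_{z'}^*}\,[1+O(\lambda)].
\end{equation}
The echoed sequence has kernel $K^>_{z,z'}K^>_{-z,-z'}$. Writing $t_j=\bar t_j+d_jz_j$, we have
\begin{equation}
T(w_z+w_{-z})=2Tm\,\bar t_\A\bar t_\B+Jz_\A z_\B ,
\end{equation}
so the single-qubit terms cancel. This is Eq.~\eqref{gate} with $\ln P_0=-2T+4T\operatorname{Re}(m\,\bar t_\A\bar t_\B)$. The second term stays bounded as $\lambda\to0$, which gives Eq.~\eqref{P0}.

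\textit{Closed forms for $\pi$ cavities.} For $z'=z$, we have $D=1$ and $v=v_\pm$. For $z'=-z$, we have $D=D_2$ and $v=\tilde v_\pm$, where
\begin{equation}
\tilde v_\pm=1+\frac{\sum_j\eta_j(2\Delta-n_j)\pm2\sqrt{\eta_\A\eta_\B}\,m}{D_2}.
\end{equation}
Put $k_\pm=e^{-T/v_\pm}$ and $\tilde k_\pm=e^{-T/\tilde v_\pm}/D_2$. Starting from $\ket{++}$, the fraction of runs with $|\zeta|^2>T$ is $(k_++k_-)/2$. In these runs
\begin{equation}\label{closed}
\begin{gathered}
F=\frac{k_++\tilde k_+}{2(k_++k_-)},\\
\langle ZZ\rangle=\frac{k_+-k_-}{k_++k_-},\qquad
\langle XX\rangle=\frac{\tilde k_++\tilde k_-}{k_++k_-}.
\end{gathered}
\end{equation}
Let Alice measure $Z$ or $X$, and let Bob measure $Z\cos\phi\pm X\sin\phi$. The best $\phi$ gives the CHSH value $2\sqrt{\langle ZZ\rangle^2+\langle XX\rangle^2}$. With feedback in place of post-selection, Eq.~\eqref{F} gives
\begin{equation}\label{closeddet}
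F=\tfrac14\big[1+D_2^{-1}+k_+-k_-+\tilde k_+-\tilde k_-\big].
\end{equation}
In Table~\ref{tab}, the parameters $(v_+,v_-,\tilde v_+,\tilde v_-,D_2)$ are $(1.2363,\,0.8824,\,1.1573,\,0.8427,\,1.125)$ for $\mu=0.5$. For $\mu=0.9$ they are $(1.8512,\,0.7188,\,1.7091,\,0.6981,\,1.12)$.

\section{Condition on the Probe}\label{app:iff}

The necessity part of Result~\ref{r:iff} follows from Eq.~\eqref{local}. For sufficiency, we start from $\ket{++}$. The heralded state is then proportional to its kernel. It is entangled~\cite{Peres} if a $2\times2$ principal minor of its partial transpose is negative, that is, if either
\begin{align}
|K_{ge,eg}|^2&>K_{gg,gg}K_{ee,ee}\quad\text{or}\label{minor1}\\
|K_{gg,ee}|^2&>K_{ge,ge}K_{eg,eg}.\label{minor2}
\end{align}

\textit{Case (i).} Let $\Delta>0$, which implies $n_\A,n_\B>0$. Attenuate one arm downstream so that $n_\A|d_\A|^2=n_\B|d_\B|^2$, and adjust a phase so that $m\,d_\A d_\B<0$. Attenuate both arms upstream by a factor $\epsilon$, which replaces $M$ by $\epsilon M$, and take $T=\tau/\epsilon$ with $\tau>0$ fixed. As $\epsilon\to0$, Result~\ref{r:kernel} gives
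\begin{equation}
e^TK^>_{zz'}\to\exp\Big[\tau\Big(w_z+w_{z'}^*+\sum_jn_jt_jt_j'^*\Big)\Big],
\end{equation}
where $n_j$ and $m$ refer to the unattenuated probe. The logarithm of the ratio of the two sides of Eq.~\eqref{minor1} tends to
\begin{multline}
-4\tau\big[n_\A|d_\A|^2+n_\B|d_\B|^2+2\operatorname{Re}(m\,d_\A d_\B)\big]\\
=8\tau|d_\A d_\B|\big(|m|-\sqrt{n_\A n_\B}\big)>0 .
\end{multline}
Hence Eq.~\eqref{minor1} holds for small $\epsilon$. Since $\tau$ is arbitrary, the conclusion survives any fixed, incomplete dephasing of the qubits.

\textit{Case (ii).} Let $R=(x_\A,p_\A,x_\B,p_\B)$, with $[R_k,R_l]=2i\Omega_{kl}$. Let the probe have mean $\bar R$ and covariance $V$, normalized so that $V=1$ in the vacuum. Put $S=\operatorname{diag}(1,1,-1,-1)$. Simon's criterion~\cite{Simon} states that the probe is entangled exactly when $V+i\Omega S$ is not positive semidefinite. This is equivalent to $\|V^{-1/2}\Omega SV^{-1/2}\|>1$, and hence to the existence of a real vector $k$ with
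\begin{equation}\label{simon}
k^{\mathsf T}\Omega^{\mathsf T}V^{-1}\Omega k>k^{\mathsf T}SVSk .
\end{equation}

Weight the outcomes by $e^{\xi(\zeta+\zeta^*)}$ with $\xi$ real. By Eq.~\eqref{gen}, the averaged kernel is a positive constant times
\begin{equation}
\bar K_{zz'}=\Tr[\sigma\,\Pi_{z'}\,e^{k\cdot R}\,\Pi_z],
\end{equation}
where $\Pi_z=\hat P_\A^{(1-z_\A)/2}\hat P_\B^{(1-z_\B)/2}$. Downstream phase shifters and attenuators fix the direction of $k$, and $\xi$ fixes its length. Gaussian averaging gives
\begin{equation}
\bar K_{ge,ge}\bar K_{eg,eg}=\exp(k^{\mathsf T}SVSk).
\end{equation}

For the coherence, write $\hat P=\hat P_\A\hat P_\B$ and use $\hat Pe^{iq\cdot R}=e^{-iq\cdot R/2}\hat Pe^{iq\cdot R/2}$. Its expectation is the parity of the probe displaced to the mean $\bar R-\Omega q$,
\begin{equation}
\langle\hat Pe^{iq\cdot R}\rangle=\frac{e^{-(\bar R-\Omega q)^{\mathsf T}V^{-1}(\bar R-\Omega q)/2}}{\sqrt{\det V}} .
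\end{equation}
Continuing to $q=-ik$ gives
\begin{equation}
|\bar K_{gg,ee}|^2=\frac{\exp\big(k^{\mathsf T}\Omega^{\mathsf T}V^{-1}\Omega k-\bar R^{\mathsf T}V^{-1}\bar R\big)}{\det V}.
\end{equation}
By Eq.~\eqref{simon}, $\bar K$ satisfies Eq.~\eqref{minor2} once $k$ is long enough. Now $\bar K$ is a positively weighted average of the conditional states, and the separable states form a closed convex set. A set of outcomes of nonzero probability must therefore be entangled.

\section{Threshold for Linear Coupling}\label{app:linear}

We prove Result~\ref{r:linear} by simulating the central station in phase space, as in Ref.~\cite{Mari}. The resulting condition is a bound on a product of noises, of the kind found for classical channels in Ref.~\cite{Kafri}.

Describe all light at the station by a Wigner function whose values are operators on Alice's and Bob's systems. Initially these values are positive and separable. Gaussian operations and measurements at the station act as classical stochastic maps on the phase-space point, so they preserve this property. Local operations preserve it too. It remains to check one round trip to a qubit.

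Put $n=(1-\eta)/\eta$, and let the outgoing mode be at the point $(x,p)$. The upstream loss sends it to $(x_1,p_1)=\sqrt\mu\,(x,p)$ plus Gaussian noise of variance $1-\mu$ per quadrature. On the block $\ket z\!\bra{z'}$ of the qubit, Eq.~\eqref{linear} shifts $x_1$ by $\beta(z+z')$ and multiplies the Wigner function by $e^{-i\beta(z-z')p_1}$. After the downstream loss and a rescaling by $1/\sqrt\eta$, the returning point $(x_2,p_2)$ has acquired further noise of variance $n$ per quadrature.

Given $x$, the variable $y=x_2-\sqrt\mu\,x$ is Gaussian with mean $\beta(z+z')$ and variance $s_x=1-\mu+n$. Given $p$ and $p_2$, the variable $p_1$ is Gaussian with some mean $\bar p$ and variance $s_p=(1-\mu)n/s_x$. Up to a positive factor independent of $z$ and $z'$, the round trip therefore multiplies the block by
\begin{multline}
e^{-[y-\beta(z+z')]^2/2s_x}\,e^{-i\beta(z-z')\bar p}\,e^{-\beta^2(z-z')^2s_p/2}\\
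=f(z)\,f(z')^*\exp\big[\beta^2(s_p-1/s_x)\,zz'\big]
\end{multline}
for some function $f$. This $2\times2$ matrix is positive semidefinite when $s_xs_p=(1-\mu)n\ge1$. In that case each round trip is a local completely positive map, labeled by classical variables. The Wigner function then stays positive and separable, and so does every conditional state of the qubits. This proves that Eq.~\eqref{golden} is necessary.

For sufficiency, take $\beta_\A=\beta_\B=\beta\ne0$ and the initial state $\ket{++}$. Use the modes with quadratures $x_\pm=(x_\A\pm x_\B)/\sqrt2$ and $p_\pm=(p_\A\pm p_\B)/\sqrt2$. A TMSV reaches the cavities as a product state of these two modes, in which $x_+$ and $p_-$ have variance $V_s=1-\mu+\mu e^{-2r}$. The JPC measures $x_+$ and $p_-$, each with added noise $n$.

For $\ket{gg}$ and $\ket{ee}$, the mean of $x_+$ is shifted by $\pm2\sqrt2\,\beta$, and the measured variance is $V_s+n$. The coherence between $\ket{ge}$ and $\ket{eg}$ is multiplied by $e^{-2\sqrt2\,i\beta p_-}$, where $p_-$ has conditional variance $V_sn/(V_s+n)$. For every outcome it follows that
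\begin{equation}
\frac{|K_{ge,eg}|^2}{K_{gg,gg}K_{ee,ee}}=\exp\left[\frac{8\beta^2(1-V_sn)}{V_s+n}\right].
\end{equation}
This exceeds one when $V_sn<1$. Since $V_s\to1-\mu$ as $r\to\infty$, a finite squeezing suffices whenever Eq.~\eqref{golden} holds.

\end{document}
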